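\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathscr T}
\newcommand{\m}{\mathfrak m}
\newcommand{\dual}{\mathfrak t}
\newcommand{\lb}{\boldsymbol\lambda}
\newcommand{\Chi}{\mathsf{Chi}}
\newcommand{\rootb}{\mathsf{root}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\inp}[2]{\langle #1,\,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Optimal Analytic Models for Multishifts]
{Optimal Analytic Models for Multishifts on Products of Rooted Directed Trees}
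\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chavan, Pradhan and Trivedi modeled a toral left invertible multishift on a product of locally finite rooted directed trees by a multiplication tuple on a polydisc. They assumed that the toral Cauchy dual commutes and that a kernel condition holds. We remove both assumptions, together with local finiteness, and find the best possible domains. If $\delta_j<\Delta_j$ are lower and upper bounds for the $j^{\rm th}$ entry of the multishift, then a model exists on the polydisc of polyradius $\rho$ whenever $\rho_j<\Delta_j$ and
$\sum_{j}\log(\Delta_j/\delta_j)/\log(\Delta_j/\rho_j)\le 1$.
A single multishift on a product of binary trees shows that this range is exact. For locally finite trees, we further show that the joint kernel of the adjoint generates freely, and we compute its dimension. If the joint branching index is also finite, we find the largest domain of the model for every commuting multishift. Finally, we classify the products of locally finite trees on which Shimorin's normalization of the model is always possible.
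\end{abstract}

\maketitle

\section{Introduction}

A theorem of Shimorin \cite{Sh} represents each left invertible analytic operator as multiplication by $z$ on a Hilbert space of vector-valued holomorphic functions on a disc. It covers the left invertible weighted shifts on rooted directed trees of \cite{JJS}, for which the model was worked out in \cite{CT}. Chavan, Pradhan and Trivedi \cite{CPT} began the corresponding multivariable theory. Their multishifts live on directed Cartesian products of rooted directed trees and include the classical multishifts of \cite{JL}. They established the wandering subspace property and built two model theorems on it, each under special assumptions on the weights. Our purpose is to find out what holds for arbitrary weights.

We write $\N=\{0,1,2,\dots\}$ and use multiindex notation. Thus $\epsilon_1,\dots,\epsilon_d$ are the unit vectors of $\N^d$, the order on $\N^d$ is coordinatewise, and $\alpha\vee\beta$ is the coordinatewise maximum. The open polydisc of polyradius $\rho$ about $0$ is $\D^d_\rho$, and the open unit ball is $\mathbb B^d$. A \emph{complete Reinhardt domain} is a nonempty union of polydiscs $\D^d_\rho$. For a bounded operator $T$, the spectral radius is $r(T)$ and the inner radius is
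\[
m_\infty(T):=\lim_{n\to\infty}\ \inf_{\|h\|=1}\|T^nh\|^{1/n}.
\]
The inner radius is positive exactly when $T$ is left invertible. The joint point spectrum is denoted by $\sigma_p$. Statements of \cite{CPT} are numbered as in its arXiv version.

\subsection{Multishifts and Analytic Models}

All directed trees below are rooted, leafless and countable. Let $\T=(V,\mathcal E)$ be the directed Cartesian product of directed trees $\T_1,\dots,\T_d$, so that $V=V_1\times\dots\times V_d$. A vertex $v$ has a depth $\alpha_v\in\N^d$. The set $\Chi_j(v)$ consists of the vertices obtained from $v$ on replacing $v_j$ by one of its children. We call $\T$ \emph{locally finite} if all these sets are finite. A vertex of $\T_j$ is \emph{branching} if it has at least two children. The \emph{joint branching index} is $k=(k_1,\dots,k_d)$, where $k_j\in\N\cup\{\infty\}$ is the least upper bound in $\N\cup\{\infty\}$ of the depths of the children of branching vertices of $\T_j$.

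A \emph{commuting multishift} on $\T$ is a commuting tuple $S=S_{\lb}=(S_1,\dots,S_d)$ of bounded operators on $l^2(V)$ of the form
\[
S_je_v=\sum_{w\in\Chi_j(v)}\lambda^{(j)}_we_w,\qquad \lambda^{(j)}_w>0 .
\]
Put $V_\alpha=\{v:\alpha_v=\alpha\}$ and $H_\alpha=l^2(V_\alpha)$, and let $f_\alpha$ be the component of $f\in l^2(V)$ in $H_\alpha$. Since $S_jH_\alpha\subseteq H_{\alpha+\epsilon_j}$, the joint kernel $E=\bigcap_j\ker S_j^*$ is the orthogonal sum of the spaces $E_\alpha=E\cap H_\alpha$.

The tuple $S$ is \emph{toral left invertible} if every $S_j$ is left invertible. Its \emph{toral Cauchy dual} $S^{\dual}$ then has the entries $S^{\dual}_j=S_j(S_j^*S_j)^{-1}$, and we set
\[
\rho^{\dual}:=\big(r(S_1^{\dual})^{-1},\dots,r(S_d^{\dual})^{-1}\big).
\]
Note that $\rho^{\dual}_j\le m_\infty(S_j)$, because $(S_j^{\dual*})^nS_j^n=I$. A \emph{toral isometry} is a commuting tuple of isometries, and a \emph{joint isometry} is a commuting tuple with $\sum_jS_j^*S_j=I$.

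\begin{definition}
Let $G$ be a complete Reinhardt domain and $\mathcal K$ a separable Hilbert space. A \emph{$\mathcal K$-valued analytic model} for $S$ on $G$ is an injective continuous linear map $U$ from $l^2(V)$ into the space $\mathcal O(G,\mathcal K)$ of holomorphic functions such that
\[
US_jf=z_j\,Uf\qquad(f\in l^2(V),\ j=1,\dots,d).
\]
The model is \emph{normalized} if $\mathcal K=E$ and $Ug$ is the constant function $g$ for each $g\in E$.
\end{definition}

With the norm carried over by $U$, the range of $U$ is a reproducing kernel Hilbert space, and $S$ is unitarily equivalent to the multiplication tuple $\mathscr M_z$ on it. Conversely, every such unitary equivalence is an analytic model, by the closed graph theorem.

\subsection{Overture}

For locally finite $\T$, the following results are proved in \cite{CPT}.
\begin{enumerate}
\item[(W)] The spaces $S^\alpha E$, $\alpha\in\N^d$, span $l^2(V)$ (Theorem 4.0.1).
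\item[(M1)] Suppose that $S$ is toral left invertible, that $S^{\dual}$ is commuting, and that the \emph{kernel condition} $E\subseteq\ker S_j^*\prod_{i\ne j}(S_i^{\dual})^{\alpha_i}$ holds for all $j$ and $\alpha$. Then $S$ has an $E$-valued analytic model on $\D^d_{\rho^{\dual}}$ (Theorem 4.2.4).
\item[(M2)] If the joint branching index is finite, then the tree analogs of the Drury--Arveson, Szeg\"o and Bergman shifts have $E$-valued analytic models on $\mathbb B^d$ (Theorem 5.2.6).
\end{enumerate}
The models constructed there are normalized.

In \cite{CPT2}, the same authors extended (M2) to a family of spherically balanced multishifts and computed $\dim E$ for that family. They also observed that their construction breaks down for infinite branching index when $d\ge2$. Gupta, Kumar and Trivedi \cite{GKT} placed multishifts among the operator-valued multishifts and proved (W) in that generality. Their function theory requires invertible operator weights, which a branching vertex rules out. Eschmeier and Langend\"orfer \cite{EL} obtained a normalized model on a small ball for analytic tuples that are regular at $0$. Models for left-inverse commuting toral $2$-isometric pairs appear in \cite{BGV}. We know of no earlier model theorem that covers all toral left invertible multishifts.

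One would like the conclusion of (M1) to follow from toral left invertibility alone. Our main result, Theorem \ref{main}, shows that a model does always exist, but in general not on $\D^d_{\rho^{\dual}}$. If $\delta_j$ and $\Delta_j$ bound $S_j$ from below and above, then the polyradii that can be guaranteed are exactly those with $\rho_j<\Delta_j$ and
\[
\sum_{j=1}^d\frac{\log(\Delta_j/\delta_j)}{\log(\Delta_j/\rho_j)}\le1 .
\]
For $d=1$ this reads $\rho\le\delta$, and the upper bound plays no role. For $d\ge2$, the lower bounds alone guarantee no polydisc at all. The whole of $\D^d_{\rho^{\dual}}$ is recovered when $S^{\dual}$ commutes, and the kernel condition is not needed for this.

The paper is arranged as follows. Section 2 gives a necessary and sufficient condition for an arbitrary commuting multishift to have a model on a given domain. Section 3 proves the main theorem. In Section 4 we strengthen (W) to free generation. For finite joint branching index, we then construct a normalized model for every commuting multishift, on the largest possible domain. We also decide for which trees the normalization is always available. Section 5 applies these results to spherically balanced multishifts and removes the restriction on the branching index from (M2).

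\section{Flows and Analytic Models}

Let $S$ be a commuting multishift on $\T$. Its \emph{mass function} is $\m(v):=\inp{S^{\alpha_v}e_{\rootb}}{e_v}^2$. It is positive, $\m(\rootb)=1$, and
\begin{equation}\label{mass}
(\lambda^{(j)}_w)^2=\frac{\m(w)}{\m(v)}\quad(w\in\Chi_j(v)),\qquad
\|S_je_v\|^2=\frac1{\m(v)}\sum_{w\in\Chi_j(v)}\m(w).
\end{equation}
Conversely, a positive function $\m$ with $\m(\rootb)=1$ defines a commuting multishift through \eqref{mass}, provided that the last expression is bounded in $v$ for each $j$. In either case $\|S_jf\|^2=\sum_v|f(v)|^2\|S_je_v\|^2$.

Let $X_j$ be the set of infinite directed paths of $\T_j$ that start at the root, and let $X=X_1\times\dots\times X_d$. Each $x\in X$ passes through one vertex $x_\alpha$ of each depth $\alpha$. The \emph{cylinder} $[v]=\{x:x_{\alpha_v}=v\}$ is nonempty for every $v$. Let $\mathcal F_\alpha$ be the space of functions on $X$ that depend only on $x_\alpha$, and define
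\[
J_\alpha:H_\alpha\to\mathcal F_\alpha,\qquad (J_\alpha f)(x)=\frac{f(x_\alpha)}{\sqrt{\m(x_\alpha)}} .
\]
This map is injective, and it is bijective if $\T$ is locally finite. By \eqref{mass},
\begin{equation}\label{J}
J_{\alpha+\epsilon_j}S_jf=J_\alpha f,\qquad
\|f\|^2=\sum_{v\in V_\alpha}\big|(J_\alpha f)|_{[v]}\big|^2\,\m(v)\qquad(f\in H_\alpha).
\end{equation}

\begin{definition}
A \emph{flow} for $S$ is a family $g=(g_\alpha)_{\alpha\in\N^d}$ such that $g_\alpha\in H_\alpha$ and $S_j^*g_{\alpha+\epsilon_j}=g_\alpha$ for all $\alpha$ and $j$. It \emph{converges on} a complete Reinhardt domain $G$ if $\sup_\alpha\|g_\alpha\||z^\alpha|<\infty$ for every $z\in G$.
\end{definition}

If $g$ converges on $G$, then by Abel's lemma $\sum_\alpha\|g_\alpha\||z^\alpha|$ converges uniformly on compact subsets of $G$. If moreover $g_0\ne0$, then $\sum_\alpha z^\alpha g_\alpha$ is a joint eigenvector of $S^*$ with eigenvalue $z$.

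The name refers to flows on networks. On a single tree, related descriptions of eigenvectors by paths and flows are used in \cite{BDP} and \cite{GP}. The next proposition is a graded form of the familiar passage between models and holomorphic families of eigenvectors.

\begin{proposition}\label{criterion}
Let $S$ be a commuting multishift on $\T$ and let $G$ be a complete Reinhardt domain. Then the following statements are equivalent:
\begin{enumerate}
\item[(i)] $S$ has an analytic model on $G$.
\item[(ii)] For each $\gamma\in\N^d$, the components $g_\gamma$ of the flows $g$ that converge on $G$ form a dense linear manifold in $H_\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
(ii) $\Rightarrow$ (i). By separability, there are flows $g^{(1)},g^{(2)},\dots$ converging on $G$ such that $\{g^{(n)}_\gamma\}_n$ is total in $H_\gamma$ for every $\gamma$. Let $Q_1\subseteq Q_2\subseteq\cdots$ be compact subsets of $G$ whose interiors exhaust $G$. After rescaling the flows, we may assume that $\sum_\alpha\|g^{(n)}_\alpha\||z^\alpha|\le2^{-n}$ on $Q_n$. Then
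\[
(Uf)(z)=\Big(\sum_{\alpha\in\N^d}\inp{f_\alpha}{g^{(n)}_\alpha}z^\alpha\Big)_{n\ge1}
\]
defines a continuous linear map into $\mathcal O(G,l^2)$. It is injective by totality. It intertwines $S_j$ with $z_j$ because $\inp{S_jf_\alpha}{g^{(n)}_{\alpha+\epsilon_j}}=\inp{f_\alpha}{g^{(n)}_\alpha}$.

(i) $\Rightarrow$ (ii). Let $U$ be a $\mathcal K$-valued model and let $y\in\mathcal K$. Expand $\inp{(Uf)(z)}{y}=\sum_\beta c_\beta(f)z^\beta$, and put $c_\beta=0$ for $\beta\in\mathbb Z^d\setminus\N^d$. Then $c_\beta(S_jf)=c_{\beta-\epsilon_j}(f)$ for all $\beta\in\mathbb Z^d$. Cauchy's estimates give $\|c_\beta\|\le C_\rho\,\rho^{-\beta}$ for each $\rho\in G$ with positive coordinates. Hence, for every $\theta\in\mathbb Z^d$, the formula
\[
\inp{f}{g_\alpha}=c_{\alpha+\theta}(f)\qquad(f\in H_\alpha)
\]
defines a flow that converges on $G$. If $f\in H_\gamma$ is orthogonal to $g_\gamma$ for all choices of $y$ and $\theta$, then $Uf=0$, and so $f=0$.
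\end{proof}

\begin{remark}\label{Evalued}
If $S$ has an analytic model on $G$, then it has an $E$-valued one. When $\dim E=\infty$, it suffices to embed $\mathcal K$ isometrically in $E$. When $\dim E<\infty$, the graph $\T$ is locally finite with finite joint branching index \cite[Corollary 3.1.16]{CPT}, and Theorem \ref{free}(ii) below provides a normalized model on $G$. The proof of that theorem does not depend on Section 3.
\end{remark}

We also record a consequence of the definitions of the two radii. Suppose that $0<\delta_j\le m_\infty(S_j)$ and $r(S_j)\le\Delta_j$ for all $j$. Then for each $\varepsilon>0$ there is $C_\varepsilon\ge1$ such that
\begin{equation}\label{growth}
C_\varepsilon^{-1}e^{-\varepsilon|\beta|}\delta^\beta\|f\|\le\|S^\beta f\|\le C_\varepsilon e^{\varepsilon|\beta|}\Delta^\beta\|f\|\qquad(f\in l^2(V),\ \beta\in\N^d).
\end{equation}

\section{Toral Left Invertible Multishifts}

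Fix numbers $0<\delta_j<\Delta_j$ for $j=1,\dots,d$. We call a polyradius $\rho$ \emph{admissible} if $0<\rho_j<\Delta_j$ for all $j$ and
\begin{equation}\label{adm}
\sum_{j=1}^d\frac{\log(\Delta_j/\delta_j)}{\log(\Delta_j/\rho_j)}\le1 .
\end{equation}
For example, $\rho_j=\delta_j^{\,d}/\Delta_j^{d-1}$ is admissible. Let $\Omega_{\delta,\Delta}$ be the union of the polydiscs $\D^d_\rho$ over all admissible $\rho$. The \emph{binary tree} has the finite words in the letters $0,1$ as vertices, and the children of a word are its two extensions by one letter.

\begin{theorem}\label{main}
Let $\T$ be the directed Cartesian product of arbitrary rooted directed trees $\T_1,\dots,\T_d$.
\begin{enumerate}
\item[(i)] Let $S$ be a commuting multishift on $\T$ such that $\delta_j\le m_\infty(S_j)$ and $r(S_j)\le\Delta_j$ for all $j$. Then $S$ has an $E$-valued analytic model on $\D^d_\rho$ for every admissible $\rho$, and $\Omega_{\delta,\Delta}\subseteq\sigma_p(S^*)$.
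\item[(ii)] If every $\T_j$ is the binary tree, then there is a commuting multishift $S$ on $\T$ with
\[
\delta_j\|f\|\le\|S_jf\|\le\Delta_j\|f\|\qquad(f\in l^2(V),\ j=1,\dots,d)
\]
and with the following two properties. It has an analytic model on a complete Reinhardt domain $G$ only if $G\subseteq\D^d_\rho$ for some admissible $\rho$. The interior of $\sigma_p(S^*)$ equals $\Omega_{\delta,\Delta}$.
\item[(iii)] Let $S$ be a toral left invertible commuting multishift on $\T$ such that $S^{\dual}$ is commuting. Then $S$ has an $E$-valued analytic model on $\D^d_{\rho^{\dual}}$.
\end{enumerate}
\end{theorem}

Every toral left invertible commuting multishift satisfies the hypothesis of (i) for suitable $\delta$ and $\Delta$. We prove the two positive statements first.

\subsection{Existence of the Model}

To construct a flow in (i), we lift a given vector along a chain in $\N^d$, using the lower bounds. We then descend from the chain to all other multiindices, using the upper bounds. The polyradius determines the direction of the chain.

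\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $\rho$ be admissible. Put $a_j=\log(\Delta_j/\delta_j)$ and $b_j=\log(\Delta_j/\rho_j)$, so that $\sum_ja_j/b_j\le1$. Define an increasing sequence in $\N^d$ by
\[
\beta(n)=\big(\lceil n^2/b_1\rceil,\dots,\lceil n^2/b_d\rceil\big).
\]
Then
\begin{equation}\label{chain}
a\cdot\beta(n)\le n^2+a_1+\dots+a_d .
\end{equation}

Fix $\gamma\in\N^d$ and $h\in H_\gamma$, and choose $n_0$ with $\beta(n_0)\ge\gamma$. If an operator between Hilbert spaces is bounded below by $c>0$, then its adjoint has a right inverse of norm at most $1/c$. We may therefore choose $h_{n_0}\in H_{\beta(n_0)}$ with $S^{*(\beta(n_0)-\gamma)}h_{n_0}=h$. For $n\ge n_0$, let $h_{n+1}\in H_{\beta(n+1)}$ be the solution of least norm of
\[
S^{*(\beta(n+1)-\beta(n))}h_{n+1}=h_n .
\]
By \eqref{growth}, there is a constant $C$ such that, for every $\varepsilon>0$,
\[
\|h_n\|\le C\,C_\varepsilon^{\,n}\,e^{\varepsilon|\beta(n)|}\,\delta^{-\beta(n)}\qquad(n\ge n_0).
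\]

For $\alpha\in\N^d$, set $g_\alpha=S^{*(\beta(n)-\alpha)}h_n$, where $n\ge n_0$ is any index with $\beta(n)\ge\alpha$. This does not depend on $n$, and it defines a flow with $g_\gamma=h$. A second use of \eqref{growth} gives
\[
\|g_\alpha\|\le C\,C_\varepsilon^{\,n+1}\,e^{2\varepsilon|\beta(n)|}\,\Delta^{-\alpha}e^{a\cdot\beta(n)} .
\]
We may take $n=\max\{n_0,\lceil\sqrt{b\cdot\alpha}\,\rceil\}$, since then $n^2/b_j\ge\alpha_j$ for all $j$. As $|\alpha|\to\infty$, this choice gives $n=o(|\alpha|)$ and $n^2=b\cdot\alpha+o(|\alpha|)$. It also gives $|\beta(n)|\le M(1+|\alpha|)$, with $M$ independent of $\varepsilon$. Since $\Delta^{-\alpha}e^{b\cdot\alpha}=\rho^{-\alpha}$, it follows from \eqref{chain} that
\[
\limsup_{|\alpha|\to\infty}\big(\rho^\alpha\|g_\alpha\|\big)^{1/|\alpha|}\le e^{2M\varepsilon}.
\]
As $\varepsilon$ is arbitrary, $g$ converges on $\D^d_\rho$. Proposition \ref{criterion} and Remark \ref{Evalued} now yield the model. The choice $\gamma=0$, $h=e_{\rootb}$ shows that $\D^d_\rho\subseteq\sigma_p(S^*)$.
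\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
The operator $S^{\dual}_j$ maps $H_\alpha$ into $H_{\alpha+\epsilon_j}$, and $S_j^*S_j^{\dual}=I$. Given $h\in H_\gamma$, put $g_\alpha=(S^{\dual})^{\alpha-\gamma}h$ for $\alpha\ge\gamma$. Since $S^{\dual}$ is commuting, $S_j^*g_{\alpha+\epsilon_j}=g_\alpha$ for these $\alpha$. Hence $g_\alpha=S^{*(\alpha\vee\gamma-\alpha)}g_{\alpha\vee\gamma}$ extends this family to a flow with $g_\gamma=h$. Moreover,
\[
\|g_\alpha\|\le C\prod_{j=1}^d\big\|(S_j^{\dual})^{\max\{\alpha_j-\gamma_j,\,0\}}\big\| ,
\]
with $C$ independent of $\alpha$. So $g$ converges on $\D^d_{\rho^{\dual}}$, and Proposition \ref{criterion} and Remark \ref{Evalued} apply.
\end{proof}

\begin{remark}
Apart from the identification of the coefficient space with $E$, these two proofs use only the grading. They therefore apply to the commuting operator-valued multishifts of \cite{GKT} as well.
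\end{remark}

\subsection{Optimality of the Polydiscs}

Our example is built from the signed measure on $\{0,1\}^d$ that has mass $1$ at each $\epsilon_i$ and mass $-1$ at $0$. All of its proper marginals are nonnegative. Phenomena of this kind are familiar from the marginal problem \cite{Vo}.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Multiplying $S_j$ by a positive constant rescales $\delta_j$, $\Delta_j$ and $z_j$ alike. So we may assume that $\delta_j=1$. Put $K_j=\Delta_j^2>1$. The proof has four steps.

\smallskip
\noindent\textbf{Step I. A finite block.} Let $n\in\N^d$ have positive coordinates, and let $Y=\prod_j\{0,1\}^{n_j}$. In this step $v$ is a vertex of depth at most $n$, and $[v]\subseteq Y$ is the set of its extensions. For $y\in Y$, let $\xi_i(y)$ be the last letter of $y_i$, and put
\[
\xi=(\xi_1,\dots,\xi_d),\qquad\xi_0=1-\xi_1-\dots-\xi_d .
\]
Let $\tau$, $\tau_0$ and $\tau_i$ $(1\le i\le d)$ be the uniform probability measures on $Y$, on $\{\xi=0\}$ and on $\{\xi=\epsilon_i\}$ respectively. With $\eta=e^{-|n|^2}$ and $\psi=K^{\alpha_v-n}\in(0,1]$, define
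\[
\mathfrak b_n(v)=c_n\Big((1-\psi)\,\tau_0[v]+\psi\sum_{i=1}^d\tau_i[v]+\eta\,\tau[v]\Big)>0 .
\]
Here $c_n$ is chosen so that $\mathfrak b_n(\rootb)=1$. Note that $c_n\le1$.

Suppose that the word $v_j$ is shorter than $n_j$, and let $\Sigma=\sum_{w\in\Chi_j(v)}\mathfrak b_n(w)$. Then $\Sigma$ is given by the same expression as $\mathfrak b_n(v)$, with $K_j\psi$ in place of $\psi$. Also $\tau_j[v]=\tau_0[v]$, because $[v]$ does not restrict $\xi_j$. Hence
\begin{align*}
\Sigma-\mathfrak b_n(v)&=c_n(K_j-1)\,\psi\sum_{i\ge1,\ i\ne j}\tau_i[v]\ge0,\\
K_j\mathfrak b_n(v)-\Sigma&=c_n(K_j-1)\big(\tau_0[v]+\eta\,\tau[v]\big)\ge0 .
\end{align*}
Thus
\begin{equation}\label{block}
\mathfrak b_n(v)\le\sum_{w\in\Chi_j(v)}\mathfrak b_n(w)\le K_j\,\mathfrak b_n(v).
\end{equation}

For $1\le i\le d$, the function $\xi_i$ is determined by the vertex of depth $n_i\epsilon_i$. It vanishes on the supports of all of $\tau_0,\dots,\tau_d$ except $\tau_i$. The function $\xi_0$ vanishes on the supports of $\tau_1,\dots,\tau_d$, and $\psi=1$ at depth $n$. Therefore
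\begin{equation}\label{test}
\sum_{\alpha_v=n_i\epsilon_i}\xi_i(v)^2\,\mathfrak b_n(v)\le K^{n_i\epsilon_i-n}+\eta,\qquad
\sum_{\alpha_v=n}\xi_0(v)^2\,\mathfrak b_n(v)\le d^2\eta .
\end{equation}

\smallskip
\noindent\textbf{Step II. The multishift.} Let $p(1),p(2),\dots$ be a sequence in $\{1,2,\dots\}^d$ in which every element of that set occurs infinitely often. Starting from $N(1)=0$, define
\[
t_l=l\,(1+|N(l)|),\qquad n(l)=t_l\,p(l),\qquad N(l+1)=N(l)+n(l).
\]
Given $v\in V$, cut each word $v_j$ into consecutive pieces of lengths $n(1)_j,n(2)_j,\dots$. The last nonempty piece may be shorter, and all later pieces are empty. The $l^{\rm th}$ pieces form a vertex $v^{(l)}$ of depth at most $n(l)$. Put
\[
\m(v)=\prod_{l\ge1}\mathfrak b_{n(l)}\big(v^{(l)}\big).
\]
All but finitely many factors equal $1$. Appending a letter to $v_j$ affects exactly one factor, so $\m$ inherits the inequalities \eqref{block}. By \eqref{mass}, it is the mass function of a commuting multishift $S$ with $\|f\|\le\|S_jf\|\le\Delta_j\|f\|$.

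\smallskip
\noindent\textbf{Step III. Slowly growing flows vanish.} Suppose that $\rho\in\prod_j(0,\Delta_j)$ violates \eqref{adm}. Let $g$ be a flow such that, for some constants $C,R\ge1$,
\begin{equation}\label{slow}
\|g_\alpha\|\le C\,R^{|\alpha|-\alpha_i}\rho_i^{-\alpha_i}\qquad(\alpha\in\N^d,\ i=1,\dots,d).
\end{equation}
We claim that $g=0$.

Put $a_j=\log\Delta_j$ and $b_j=\log(\Delta_j/\rho_j)$, so that $\sum_ja_j/b_j>1$. The strict inequalities $b_ip_i<a\cdot p$ $(1\le i\le d)$ hold for $p=(1/b_1,\dots,1/b_d)$. By continuity and homogeneity, they hold for some $p$ with positive integer coordinates. Fix such a $p$, and let $c=\min_i(a\cdot p-b_ip_i)>0$.

Fix $f\in H_\gamma$, and take $l$ with $p(l)=p$ and $N(l)\ge\gamma$. Write $N=N(l)$, $t=t_l$, $n=tp$ and $\eta=e^{-|n|^2}$. Regard the functions $\xi_0,\dots,\xi_d$ of the $l^{\rm th}$ block as functions on $X$. Set
\[
\gamma(0)=N+n,\qquad \gamma(i)=N+n_i\epsilon_i\quad(1\le i\le d).
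\]
For $0\le i\le d$ we have $\xi_i\,J_\gamma f\in\mathcal F_{\gamma(i)}$. So there is $h_i\in H_{\gamma(i)}$ with $J_{\gamma(i)}h_i=\xi_i\,J_\gamma f$. Since $\xi_0+\dots+\xi_d=1$, the first identity in \eqref{J} gives
\[
S^{N+n-\gamma}f=\sum_{i=0}^dS^{N+n-\gamma(i)}h_i .
\]
Taking the inner product with $g_{N+n}$, we obtain
\begin{equation}\label{split}
\inp{f}{g_\gamma}=\sum_{i=0}^d\inp{h_i}{g_{\gamma(i)}} .
\end{equation}
The product form of $\m$, the second identity in \eqref{J}, and \eqref{test} show that
\[
\|h_0\|\le d\sqrt\eta\,\|S^{N-\gamma}f\|,\qquad
\|h_i\|\le\big(\Delta^{n_i\epsilon_i-n}+\sqrt\eta\,\big)\|S^{N-\gamma}f\|\quad(1\le i\le d).
\]
Moreover,
\[
\Delta^{n_i\epsilon_i-n}\rho_i^{-n_i}=e^{\,b_in_i-a\cdot n}\le e^{-ct}.
\]
Inserting these bounds and \eqref{slow} into \eqref{split}, we find constants $C',A\ge1$, independent of $l$, such that
\[
|\inp{f}{g_\gamma}|\le C'A^{|N|}\big(e^{-ct}+A^{|n|}e^{-|n|^2/2}\big)\|f\| .
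\]
Here $|N|\le t/l$, $|n|=t|p|$ and $t\ge l$. So the right side tends to $0$ as $l\to\infty$ through the indices with $p(l)=p$. Hence $g_\gamma=0$, which proves the claim.

\smallskip
\noindent\textbf{Step IV. Conclusion.} Suppose that $\rho'\in(0,\infty]^d$ is not admissible. Then some $\rho\in\prod_j(0,\Delta_j)$ with $\rho_j<\rho'_j$ for all $j$ violates \eqref{adm}. Indeed, the sum in \eqref{adm} is continuous, and it tends to $\infty$ when one $\rho_j$ increases to $\Delta_j$.

Let $G$ be a complete Reinhardt domain that lies in no admissible polydisc. Then $\rho'_j=\sup_{z\in G}|z_j|$ defines a polyradius that is not admissible. Choose $\rho$ as above. For large $R$ and each $i$, the domain $G$ contains the point whose $i^{\rm th}$ coordinate is $\rho_i$ and whose other coordinates are $1/R$. So every flow that converges on $G$ satisfies \eqref{slow}, and hence vanishes. By Proposition \ref{criterion}, $S$ has no analytic model on $G$.

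Finally, let $h\ne0$ be a joint eigenvector of $S^*$ whose eigenvalue $w$ has no zero coordinate. Then $g_\alpha=w^{-\alpha}h_\alpha$ is a nonzero flow with $\|g_\alpha\|\le\|h\|\,|w^\alpha|^{-1}$. By Step III and the first paragraph of this step, $(|w_1|,\dots,|w_d|)$ is admissible. For each interior point $z$ of $\sigma_p(S^*)$ there is such a $w$ with $|w_j|>|z_j|$ for all $j$. Thus $z\in\Omega_{\delta,\Delta}$. The opposite inclusion is contained in (i).
\end{proof}

\begin{remark}
Let $d\ge2$ and let $S$ be the multishift just constructed. Then $\rho^{\dual}\ge\delta$, and $\delta$ is not admissible. So (iii) fails if the commutativity of $S^{\dual}$ is dropped. Although $S$ has a model on each admissible polydisc, it has none on their union. Further, if $\delta$ and $\rho$ are fixed and all $\Delta_j\to\infty$, then the sum in \eqref{adm} tends to $d$. Hence no polydisc depending only on $\delta$ can serve for all multishifts with these lower bounds.
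\end{remark}

\section{The Wandering Subspace and Normalized Models}

Throughout this section $\T$ is locally finite. Let $\mathfrak n_j(l)$ be the number of vertices of depth $l$ in $\T_j$, with $\mathfrak n_j(-1)=0$. For a commuting multishift $S=S_{\lb}$ with mass function $\m$, let $\Omega_{\lb}$ be the interior of the set
\[
\Big\{z\in\C^d:\ \sum_{v\in V}\frac{|z^{\alpha_v}|^2}{\m(v)}<\infty\Big\}.
\]
It is either empty or a complete Reinhardt domain.

\begin{theorem}\label{free}
Let $\T$ be the directed Cartesian product of locally finite rooted directed trees $\T_1,\dots,\T_d$, and let $S$ be any commuting multishift on $\T$.
\begin{enumerate}
\item[(i)] For each $\alpha\in\N^d$, the space $H_\alpha$ is the algebraic direct sum of the spaces $S^{\alpha-\gamma}E_\gamma$, $\gamma\le\alpha$. Moreover,
\[
\dim E_\gamma=\prod_{j=1}^d\big(\mathfrak n_j(\gamma_j)-\mathfrak n_j(\gamma_j-1)\big).
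\]
\item[(ii)] Suppose that the joint branching index $k$ is finite. Then $\dim E=\card V_k$, and the following are equivalent for a complete Reinhardt domain $G$:
\begin{enumerate}
\item[(a)] $S$ has an analytic model on $G$;
\item[(b)] $S$ has a normalized analytic model on $G$;
\item[(c)] $G\subseteq\Omega_{\lb}$.
\end{enumerate}
The normalized model is unique. Its reproducing kernel contains only monomials $z^\beta\overline w^{\beta'}$ with $|\beta_j-\beta'_j|\le k_j$ for all $j$. If $S$ is toral left invertible, then $\Omega_{\lb}$ contains the polydisc of polyradius $(m_\infty(S_1),\dots,m_\infty(S_d))$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We have $\mathcal F_\alpha=\bigotimes_j\mathcal F_{j,\alpha_j}$, where $\mathcal F_{j,l}$ is the $\mathfrak n_j(l)$-dimensional space of functions on $X_j$ that depend only on the vertex of depth $l$. Put $\mathcal F_{j,-1}=\{0\}$. Choose a complement $\mathcal D_{j,l}$ of $\mathcal F_{j,l-1}$ in $\mathcal F_{j,l}$, and let $\mathcal D_\gamma=\bigotimes_j\mathcal D_{j,\gamma_j}$. Then $\mathcal F_\alpha$ is the direct sum of the $\mathcal D_\gamma$ with $\gamma\le\alpha$. Hence $\sum_j\mathcal F_{\gamma-\epsilon_j}$ has codimension $\dim\mathcal D_\gamma$ in $\mathcal F_\gamma$, where terms with $\gamma_j=0$ are omitted. On the other hand,
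\begin{equation}\label{wand}
H_\gamma=E_\gamma\oplus\sum_jS_jH_{\gamma-\epsilon_j},
\end{equation}
and by \eqref{J} the bijection $J_\gamma$ carries the last sum onto $\sum_j\mathcal F_{\gamma-\epsilon_j}$. So $\dim E_\gamma=\dim\mathcal D_\gamma$, which is the asserted formula. Induction on $|\alpha|$ using \eqref{wand} gives $H_\alpha=\sum_{\gamma\le\alpha}S^{\alpha-\gamma}E_\gamma$. This sum is direct, because $\sum_{\gamma\le\alpha}\dim E_\gamma=\dim H_\alpha$.

(ii) For $\alpha\ge k$, the map $x\mapsto x_\alpha$ is a bijection of $X$ onto $V_\alpha$. By (i), $E_\gamma=\{0\}$ unless $\gamma\le k$. Also by (i) and \eqref{J}, the map $J:E\to\mathcal F_k=\C^X$ that equals $J_\gamma$ on each $E_\gamma$ is a linear isomorphism. In particular $\dim E=\card V_k$. Put
\[
B_{\gamma,\alpha}=P_{E_\gamma}J^{-1}J_\alpha:H_\alpha\to E_\gamma\qquad(\gamma\le\alpha,\ \gamma\le k),
\]
where $P_{E_\gamma}$ is the orthogonal projection onto $E_\gamma$. The unique expansion of $f\in H_\alpha$ given by (i) is then $f=\sum_\gamma S^{\alpha-\gamma}B_{\gamma,\alpha}f$. Since $X$ is finite, there is a constant $C$, independent of $\alpha$ and $\gamma$, with
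\begin{equation}\label{B}
\|B_{\gamma,\alpha}\|^2\le C\sum_{v\in V_\alpha}\frac1{\m(v)} .
\end{equation}

(c) $\Rightarrow$ (b). Define
\[
U_\alpha(z)=\sum_{\gamma\le\alpha,\ \gamma\le k}z^{\alpha-\gamma}B_{\gamma,\alpha},\qquad
(Uf)(z)=\sum_{\alpha\in\N^d}U_\alpha(z)f_\alpha .
\]
Let $\rho\in\Omega_{\lb}$ have positive coordinates. On $\D^d_\rho$ we have $|z^{\alpha-\gamma}|\le\rho^{-\gamma}\rho^\alpha$, and only finitely many $\gamma$ occur. So \eqref{B} and the Cauchy--Schwarz inequality show that the series converges uniformly there, with a bound $C_\rho\|f\|$. Thus $U$ maps $l^2(V)$ continuously into $\mathcal O(\Omega_{\lb},E)$.

By construction, $US^\beta g=z^\beta g$ for $g\in E$. By (i), these vectors $S^\beta g$ span a dense linear manifold. Hence $US_j=z_jU$, and no other normalized model exists. The coefficient of $z^\beta$ in $Uf$ is the orthogonal sum $\sum_{\gamma\le k}B_{\gamma,\beta+\gamma}f_{\beta+\gamma}$. So $Uf=0$ forces $B_{\gamma,\alpha}f_\alpha=0$ for all $\gamma$ and $\alpha$, and therefore $f=0$. The reproducing kernel is
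\[
\kappa(z,w)=\sum_{\alpha\in\N^d}U_\alpha(z)U_\alpha(w)^* ,
\]
and it has the stated form.

The implication (b) $\Rightarrow$ (a) is trivial.

(a) $\Rightarrow$ (c). For $\alpha\ge k$, the map $S^{\alpha-k}:H_k\to H_\alpha$ is a bijection. So a flow is determined by its component $g_k$. Since $\dim H_k<\infty$, Proposition \ref{criterion} implies that every flow converges on $G$. For $x\in X$, formula \eqref{mass} shows that $g_\alpha=\m(x_\alpha)^{-1/2}e_{x_\alpha}$ is a flow. Hence $\sum_\alpha|z^\alpha|^2/\m(x_\alpha)<\infty$ on $G$. Summing over the finite set $X$ gives $G\subseteq\Omega_{\lb}$.

Finally, let $x\in X$. The weights are bounded, and $S^\beta e_{x_k}$ is a multiple of $e_{x_{k+\beta}}$. So there is $c>0$ with
\begin{equation}\label{tail}
\m(x_\alpha)\ge c\,\m(x_{\alpha\vee k})=c\,\m(x_k)\,\|S^{\alpha\vee k-k}e_{x_k}\|^2\qquad(\alpha\in\N^d).
\end{equation}
The last assertion follows from \eqref{tail} and \eqref{growth} with $\delta_j=m_\infty(S_j)$.
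\end{proof}

\begin{remark}
Part (i) says that $\sum_\beta g_\beta z^\beta\mapsto\sum_\beta S^\beta g_\beta$ is injective on $E$-valued polynomials, whereas (W) says that it has dense range. To check injectivity, take homogeneous components. It also shows that $\dim E$ does not depend on the weights. For instance, of the two values $3$ and $4$ left open in \cite[Example 4.1.9]{CPT}, only $4$ occurs.

For finite joint branching index, uniqueness shows that the models of (M1) and (M2) are restrictions of the one above. In this case (ii) answers the question, raised after \cite[Remark 4.2.5]{CPT}, of the largest polydiscs to which the model extends. For $d=1$, a model with a multi-diagonal kernel on an explicit disc is due to \cite{CT}.
\end{remark}

The models of Theorem \ref{main} need not be normalized. The next result shows that this cannot be avoided, and it identifies the trees responsible.

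\begin{theorem}\label{normal}
Let $\T$ be the directed Cartesian product of locally finite rooted directed trees $\T_1,\dots,\T_d$. Then the following statements are equivalent:
\begin{enumerate}
\item[(i)] Every toral left invertible commuting multishift on $\T$ has a normalized analytic model on $\D^d_{\rho^{\dual}}$.
\item[(ii)] Every toral isometry multishift on $\T$ has a normalized analytic model on some polydisc.
\item[(iii)] Either $\T$ has finite joint branching index, or at most one of $\T_1,\dots,\T_d$ has a branching vertex.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii).

(iii) $\Rightarrow$ (i). The case of finite joint branching index is contained in Theorem \ref{free}. Suppose that $\T_2,\dots,\T_d$ have no branching vertex. The subspace $M=\bigoplus_nH_{n\epsilon_1}$ reduces $S_1$, and $T=S_1|_M$ is left invertible with $\bigcap_nT^nM=\{0\}$. If $\beta_1=0$, then $S^\beta$ maps $M$ bijectively onto $\bigoplus_nH_{n\epsilon_1+\beta}$. Hence $E=\ker T^*$, and each $f\in l^2(V)$ has a unique orthogonal expansion
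\[
f=\sum_{\beta_1=0}S^\beta h_\beta,\qquad h_\beta\in M,\qquad
\|h_\beta\|\le\|f\|\prod_{j\ge2}\|(S_j^{\dual})^{\beta_j}\| .
\]
Let $T'=S_1^{\dual}|_M$ be the Cauchy dual of $T$. By Shimorin's theorem \cite{Sh}, the formula $(U_1h)(z_1)=\sum_nz_1^nP_ET'^{*n}h$ defines a normalized model for $T$ on the disc of radius $1/r(T')\ge\rho_1^{\dual}$. Then
\[
(Uf)(z)=\sum_{\beta_1=0}z^\beta\,(U_1h_\beta)(z_1)
\]
is a normalized model for $S$ on $\D^d_{\rho^{\dual}}$.

(ii) $\Rightarrow$ (iii). Suppose that (iii) fails. After renumbering, $\T_1$ has infinitely many branching vertices and $\T_2$ has at least one. By K\"onig's lemma, some path $\zeta\in X_1$ passes through infinitely many branching vertices. List all of those on $\zeta$ in order as $u_1,u_2,\dots$. Let $B_n$ be the set of $x\in X$ whose first path passes through $u_n$, and put $C_n=B_n\setminus B_{n+1}$. Choose a child $y$ of a branching vertex of $\T_2$, say of depth $q$. Let $Y$ be the set of $x\in X$ whose second path passes through $y$.

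The sets $C_n\cap Y$ and $C_n\setminus Y$ $(n\ge1)$ are nonempty and pairwise disjoint. Their union is the set of $x$ whose first path is not $\zeta$, and it meets every cylinder. We can therefore find a purely atomic probability measure $\nu$ on this union that charges every cylinder and satisfies
\[
\nu(C_n\cap Y)=\nu(C_{n+1}\setminus Y)=s_n,\qquad
\nu(C_n\setminus Y)=\nu(C_{n+1}\cap Y)=s_{n+2}
\]
for odd $n$, where $s_n=c/n!$ for a suitable constant $c$. By \eqref{mass}, $\m(v)=\nu[v]$ defines a toral isometry multishift $S$. By \eqref{J}, each $J_\alpha$ is an isometry into $L^2(\nu)$.

Fix an odd $n$, and let $p$ be the depth of $u_n$. Let $f\in H_{(p+1)\epsilon_1}$ and $h\in H_{p\epsilon_1+q\epsilon_2}$ correspond to the indicator functions of $C_n$ and $B_n\cap Y$ respectively. Then
\[
\|S_2^qf-S_1h\|^2=\nu(C_n\setminus Y)+\nu(B_{n+1}\cap Y)\le2s_{n+2}+\nu(B_{n+2})=O(s_{n+2}).
\]
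The vector $P_Ef$ is the component of $f$ orthogonal to $S_1H_{p\epsilon_1}$. It corresponds to the indicator function of $C_n$ with its mean over $B_n$ subtracted on $B_n$. Hence
\[
\|P_Ef\|^2=\frac{\nu(C_n)\,\nu(B_{n+1})}{\nu(C_n)+\nu(B_{n+1})}\ge\frac{s_n}2 .
\]

Suppose that $S$ had a normalized model $U$. Evaluation at $0$ is the identity on $E$ and annihilates the range of each $S_j$. So $(Uf)(0)=P_Ef$. The coefficient of $z_2^q$ in
\[
U(S_2^qf-S_1h)=z_2^q\,Uf-z_1\,Uh
\]
is therefore $P_Ef$. Taking this coefficient is a bounded operation on $l^2(V)$, and it does not depend on $n$. Thus $s_n=O(s_{n+2})$, which is false.
\end{proof}

\begin{remark}
The toral isometry in this proof is its own Cauchy dual. So, when (iii) fails, the kernel condition cannot be dropped from (M1) if one insists on the normalization. In view of \cite{EL}, this toral isometry is not regular at $0$. It does have an analytic model on the unit polydisc, by Theorem \ref{main}(iii).
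\end{remark}

\section{Spherically Balanced Multishifts}

A commuting multishift is \emph{spherically balanced} if $\sum_j\|S_je_v\|^2$ depends only on $|\alpha_v|$. Denote this value by $\mathfrak C_{|\alpha_v|}$. The tuple is \emph{joint left invertible} if $\sum_jS_j^*S_j$ is invertible, which here means that $\inf_t\mathfrak C_t>0$. The multishifts $S_{\lb_{\mathfrak C_a}}$, $a>0$, of (M2) belong to this class. Their weights are given by
\[
(\lambda_w^{(j)})^2=\frac1{\card\Chi_j(v)}\cdot\frac{(\alpha_v)_j+1}{|\alpha_v|+a}\qquad(w\in\Chi_j(v)).
\]

\begin{corollary}
Let $\T$ be the directed Cartesian product of locally finite rooted directed trees $\T_1,\dots,\T_d$.
\begin{enumerate}
\item[(i)] For every $a>0$, the multishift $S_{\lb_{\mathfrak C_a}}$ has an $E$-valued analytic model on $\mathbb B^d$, whatever the joint branching index.
\item[(ii)] If the joint branching index is finite, then every joint left invertible, spherically balanced multishift on $\T$ has a normalized analytic model on a neighbourhood of $0$.
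\end{enumerate}
\end{corollary}

\begin{proof}
(i) Let $\nu$ be the product of the probability measures on the $X_j$ that divide the mass of each vertex equally among its children. Let $\mathcal H_a$ be the Hilbert space on $\mathbb B^d$ with reproducing kernel $(1-\inp zw)^{-a}$. The monomials are orthogonal in $\mathcal H_a$, and
\[
\|z^\alpha\|^2_{\mathcal H_a}=\frac{\alpha!}{a(a+1)\cdots(a+|\alpha|-1)} .
\]
By \eqref{mass}, $\m(v)=\nu[v]\,\|z^{\alpha_v}\|^2_{\mathcal H_a}$. So by \eqref{J}, the map $f\mapsto\sum_\alpha z^\alpha J_\alpha f_\alpha$ is an isometry into $\mathcal H_a\otimes L^2(\nu)$ that intertwines $S_j$ with $z_j$. Now apply Remark \ref{Evalued}.

(ii) By \cite[Theorem 5.2.15]{CPT} and its proof, for each $v\in V$ there is a probability measure $\mu_v$ on the unit sphere such that
\[
\|S^\beta e_v\|^2=\Big(\prod_{t=0}^{|\beta|-1}\mathfrak C_{|\alpha_v|+t}\Big)\int|z^\beta|^2\,d\mu_v\qquad(\beta\in\N^d).
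\]
Since $S_1\cdots S_d$ is injective, $c_v=\int|z_1\cdots z_d|^2\,d\mu_v$ is positive. On the sphere, $|z^\beta|\ge|z_1\cdots z_d|^{|\beta|}$. Jensen's inequality therefore gives
\[
\|S^\beta e_v\|^2\ge\big(c_v\inf_t\mathfrak C_t\big)^{|\beta|}.
\]
Applying this to the finitely many $v\in V_k$ and using \eqref{tail}, we see that $0\in\Omega_{\lb}$. Theorem \ref{free}(ii) completes the proof.
\end{proof}

Finiteness of the branching index is needed in (ii). In particular, toral left invertibility cannot be replaced by joint left invertibility in Theorem \ref{main}.

\begin{example}
Let $\T_1$ be the comb, that is, a ray with a further ray (a tooth) attached at each of its vertices. Let $\zeta_n$, $n\ge1$, be the path that runs through the $n^{\rm th}$ tooth. Let $\T_2$ be the tree $\N$. With $t_n=1/(n+1)$, put
\[
\m(u,l)=\sum_{n:\ u\in\zeta_n}2^{-n}\,t_n^{\alpha_u}(1-t_n)^l ,
\]
where $\alpha_u$ is the depth of $u$ in $\T_1$. By \eqref{mass}, this defines a joint isometry multishift $S$.

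Let $u$ be a vertex of the $n^{\rm th}$ tooth other than its point of attachment. Let $g$ be a flow with a nonzero entry at $(u,0)$. Along this tooth, all weights of $S_1$ equal $\sqrt{t_n}$. So the entries of $g$ there grow by the factor $t_n^{-1/2}$ at each step. If $g$ converges on $G$, it follows that $|z_1|^2\le t_n$ on $G$. Since $t_n\to0$, Proposition \ref{criterion} shows that $S$ has no analytic model on any complete Reinhardt domain.
\end{example}

\section*{Afterword}

Theorem \ref{main} is optimal for the class of all products of trees, and already for products of binary trees. At the other extreme, Theorem \ref{free} gives the exact domain of each individual multishift when $E$ is finite dimensional. For the trees in between, Proposition \ref{criterion} remains an exact criterion. However, we have not expressed the best guaranteed polydiscs in terms of the geometry of those trees. The proof of Theorem \ref{main}(ii) suggests that the answer depends on how often different factors branch at comparable depths.

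\end{document}
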